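# Weighted games with three types of voters have a minimum integer representation preserving types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freixas and Kurz proved that every weighted game with two types of voters has a minimum integer representation. They asked whether every weighted game with three types has a minimum integer representation preserving types. We prove that it does, which is best possible. We also extend their unrestricted theorem to several classes of three-type games, including all decisive ones. Finally, we show that a game with five types can have arbitrarily many minimum sum representations preserving types, which disproves a conjecture of theirs.

## 1. Introduction

A *representation* of a simple game consists of a quota $q$ and nonnegative real weights such that winning coalitions have weight at least $q$ and losing coalitions have weight at most $q-1$. This is the normalization of [2]. For integer weights and quota it is the usual notion. A game is *weighted* if it has a representation.

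Two voters have the same *type* if interchanging them preserves the game. A representation *preserves types* if voters of the same type have equal weights. A voter is *null* if it never affects the outcome. A game is *decisive* if a coalition wins exactly when its complement loses.

A *minimum integer representation* is an integer representation that is componentwise at most every other one. A *minimum integer representation preserving types* is defined in the same way within the type-preserving integer representations. The weaker *minimum sum* notions only minimize the total weight. For given weights, the least admissible quota is one more than the largest losing weight. This is monotone in the weights, so we compare and count representations by their weights alone.

### Previous results

Minimum integer representations exist for games with at most seven voters [6] and for homogeneous games [7]. In general they need not exist, even for decisive games and even if types are to be preserved [3]. In terms of the number of types, the best results known to us are those of Freixas and Kurz [2]:

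* Every weighted game with two types has a minimum integer representation. This is their main theorem.
* Some weighted games with three types have no minimum integer representation.
* Some weighted games with four types have no minimum integer representation preserving types.

They left the type-preserving question for three types open [2, §6]. They also gave examples in which the underlying linear program has a fractional optimum, so that their method does not apply. Even uniqueness of the minimum sum representation preserving types was only conjectured for three types (see [4]). It has been verified by computer for at most nine voters [5].

### New results

**Theorem A.** Every weighted game with at most three types has a minimum integer representation preserving types. If there are three types, of sizes $n_1,n_2,n_3$, and no null voters, then its weights satisfy $w_i\le 2n_1n_2n_3/n_i$.

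By the examples of [2], "three" cannot be replaced by "four", and "preserving types" cannot be dropped. The next theorem shows that it can often be dropped. Case (c)(i) contains the existence theorem of [2].

**Theorem B.** Consider a weighted game with at most three types.

(a) Its real type-preserving representations have a componentwise least member $w^*$.

(b) If $w^*$ is integral, then it is least among all real representations. In particular, it is a minimum integer representation.

(c) The vector $w^*$ is integral if (i) there are at most two types of non-null voters, or (ii) some type consists of a single voter, or (iii) the game is decisive.

Freixas and Kurz conjectured that a game with $t$ types has at most $t-2$ minimum sum representations preserving types [2, §3.2]. Theorem A proves this for $t=3$, and part (a) below refutes it for $t=5$. Part (b) answers another question from [2, §6]. We do not decide the conjecture for $t=4$.

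**Theorem C.** (a) For every $m\ge4$, some weighted game with five types has at least $m$ minimum sum integer representations preserving types.

(b) Some weighted game with five types has a unique minimum sum integer representation but no minimum integer representation.

We encode coalitions by vectors as in [1]. The use of tight inequalities and averaging comes from [2], as does the idea of building examples from gaps in numerical semigroups. Apart from basic linear programming, our only external tool is White's classification of empty lattice tetrahedra [8].

## 2. The polyhedron of weights

Until Section 6 the game has at most three types. Null voters can be deleted from any representation and restored with weight $0$, so we assume there are none. Every weight is then at least $1$. With at most two voters, the all-ones weights represent the game and there is nothing to prove.

Otherwise, partition the voters into three nonempty *blocks* of sizes $n_1,n_2,n_3$. If there are three types, the blocks are the types. If there are fewer, subdivide the types so that some block is a singleton.

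Counting the members of a coalition in each block gives a point of
$$B=\{x\in\mathbb Z^3:0\le x_i\le n_i\}.$$
Let $W$ and $L$ be the sets of winning and losing points, and put
$$D=\{x-y:x\in W,\ y\in L\},\qquad P=\{w\in\mathbb R^3:w\cdot d\ge1\text{ for all }d\in D\}.$$
No voter is null, so the unit vectors $e_i$ belong to $D$ and $P\subseteq[1,\infty)^3$. The points of $P$ are the weight vectors of the representations that are constant on blocks. Averaging a representation within blocks shows that $P\ne\emptyset$.

Inequalities between vectors are componentwise. A vector is *mixed* if it has a positive and a negative entry. Thus two vectors are incomparable exactly when their difference is mixed.

Let $w$ be a boundary point of $P$, and let $q=\min_{x\in W}w\cdot x$. Then $\max_{y\in L}w\cdot y=q-1$. Points of $B$ of weight $q$ or $q-1$ are called *tight* for $w$. No point of $B$ has weight strictly between these values.

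**Lemma 1.** Suppose three non-collinear points are tight for $w$, and they include a winning and a losing point. If their plane has a mixed normal vector, then $w\in\mathbb Z^3$.

*Proof.* Let $u$ be a primitive integer normal, say with $u_1\ge1$ and $u_2\le-1$. Two of the three points, $p$ and $p'$, have equal weight. A winning point minus a losing point gives $d\in\mathbb Z^3$ with $u\cdot d=0$ and $w\cdot d=1$.

Suppose $w\notin\mathbb Z^3$. The integer vectors $z$ with $u\cdot z=1$ generate $\mathbb Z^3$, so one of them has $w\cdot z\notin\mathbb Z$. Adding a multiple of $d$ to $z$, we arrange that
$$q-1<w\cdot(p+z)<q.$$
Then $\delta=w\cdot z$ satisfies $|\delta|<1$. Put
$$\eta=\frac{(w_2+|u_2|\delta,\ \ u_1\delta-w_1,\ \ 0)}{u_1w_2+|u_2|w_1}.$$
We have $u\cdot\eta=1$ and $w\cdot\eta=\delta$. Since $w_1,w_2\ge1$, we also have $\|\eta\|_\infty<1$.

The vector $z-\eta$ is orthogonal to the independent vectors $u$ and $w$, so it equals $\lambda(p'-p)$ for some real $\lambda$. Adding an integer multiple of $p'-p$ to $z$, we may assume $0\le\lambda<1$. Now $p+z$ is a lattice point at sup-distance less than $1$ from the segment $[p,p']$, so it lies in $B$. Its weight is strictly between $q-1$ and $q$, a contradiction. ∎

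**Proposition 2.** The polyhedron $P$ has a least element $w^*$, which is a vertex.

*Proof.* Let $w^*$ be a vertex minimizing $w_1+w_2+w_3$. Suppose an edge leaving $w^*$ has a direction $u\not\ge0$. Since $u_1+u_2+u_3\ge0$, the vector $u$ is mixed.

Let $w$ be in the relative interior of that edge. The differences between its tight winning and tight losing points span $u^\perp$, so Lemma 1 applies. Hence every point in the relative interior of the edge is integral, which is absurd. All edge directions at $w^*$ are therefore nonnegative, and $P\subseteq w^*+\mathbb R_{\ge0}^3$. ∎

From now on "tight" refers to $w^*$, and $q^*$ denotes its quota.

## 3. Tight tetrahedra

The *volume* of a lattice tetrahedron will mean six times its Euclidean volume. The tetrahedron is *empty* if its vertices are its only lattice points.

**White's theorem [8].** An empty lattice tetrahedron of volume $k$ is equivalent, under an affine automorphism of $\mathbb Z^3$, to the tetrahedron with vertices $(0,0,0),(1,0,0),(0,0,1),(r,k,1)$, for some $r$ coprime to $k$.

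For $k\ge2$ we can therefore label the vertices $p_0,p_1,p_2,p_3$ so that
$$\frac{j(p_3-p_0)+(p_2-p_1)}k\in\mathbb Z^3$$
for some $j\in\{1,\dots,k-1\}$ coprime to $k$. Let $j'\in\{1,\dots,k-1\}$ be the inverse of $j$ modulo $k$. Interchanging $p_0$ and $p_3$ replaces $j$ by $k-j$. Interchanging the pairs $(p_0,p_3)$ and $(p_1,p_2)$ replaces $j$ by $j'$. Thus any prescribed vertex may serve as $p_0$.

The following four points, given in barycentric coordinates with respect to $(p_0,p_1,p_2,p_3)$, are lattice points:
$$
\begin{aligned}
z_1&=\tfrac1k(k-j,\,-1,\,1,\,j),& z_2&=\tfrac1k(j,\,1,\,-1,\,k-j),\\
z_3&=\tfrac1k(1,\,j',\,k-j',\,-1),& z_4&=\tfrac1k(-1,\,k-j',\,j',\,1).
\end{aligned}\tag{1}
$$

**Lemma 3.** Suppose $p_0,\dots,p_3\in B$. For each $i$, at most one of $z_1,\dots,z_4$ has its $i$-th Cartesian coordinate outside $[0,n_i]$.

*Proof.* Let $s$, $t$ and $M$ be the $i$-th coordinates of $p_3-p_0$, $p_2-p_1$ and $(p_0+p_3)/2$. The $i$-th coordinates of $z_1$ and $z_2$ are $M\pm\delta$, where $\delta=(j/k-1/2)s+t/k$. Since $|j/k-1/2|\le1/2-1/k$,
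$$2|\delta|\le\max(|s|,|t|)\le n_i.$$
So at least one of $M\pm\delta$ lies in $[0,n_i]$, and both do if $|s|\ge|t|$. The same argument applies to $z_3,z_4$ with $s$ and $t$ interchanged. ∎

For a tight point $p$, put $\hat p=(p,1)$ if $p$ wins and $\hat p=-(p,1)$ if $p$ loses. A *cell* is a set $T$ of four affinely independent tight points. It necessarily contains both winning and losing points. A cell *carries* $c\in\mathbb R^3$ if
$$(c,0)=\sum_{p\in T}\lambda_p\hat p\qquad\text{with all }\lambda_p\ge0.$$

Every $c\ge0$ is carried by some cell. Indeed, $w^*$ minimizes $c\cdot w$ on $P$, so by linear programming duality $(c,0)$ lies in the cone generated by the vectors $\hat p$. By Carathéodory's theorem, linearly independent ones suffice. These extend to a basis consisting of vectors $\hat p$, because $w^*$ is a vertex.

**Proposition 4.** Let $T$ have least volume $k$ among the cells carrying a given $c\ge0$. Then $k=1$ if and only if $w^*$ is integral. If $k\ge2$, then $T$ is empty and has either three winning or three losing vertices.

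*Proof.* We first claim that no tight point $z$ has all its barycentric coordinates with respect to $T$ in $(-1,1)$. Otherwise $\hat z=\sum_{p\in T}\gamma_p\hat p$ with all $|\gamma_p|<1$. The linear form $(x,t)\mapsto w^*\cdot x-(q^*-\frac12)t$ equals $\frac12$ on $\hat z$ and on each $\hat p$, so $\sum\gamma_p=1$. Among the $p$ with $\gamma_p>0$, choose one minimizing $\lambda_p/\gamma_p$, and replace it by $z$. The new cell carries $c$ and has volume $\gamma_pk<k$. This proves the claim.

Every lattice point of $\operatorname{conv}T$ lies in $B$ and has weight in $[q^*-1,q^*]$, so it is tight. By the claim, $T$ is empty.

If $k=1$, the edge vectors of $T$ generate $\mathbb Z^3$ and have integer products with $w^*$. Hence $w^*$ is integral.

Let $k\ge2$. By Lemma 3, one of the four points (1) lies in $B$. Any two of its barycentric coordinates have sum in $[0,1]$. If $T$ had exactly two winning vertices, this point would have weight in $[q^*-1,q^*]$. It would then be tight, contrary to the claim. So one vertex differs in status from the other three. Taking it as $p_0$ gives $w^*\cdot(z_1-p_0)=\pm j/k$, and $w^*$ is not integral. ∎

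**Proposition 5.** If $w^*$ is integral, then in every real representation each voter of block $i$ has weight at least $w_i^*$.

*Proof.* By Proposition 4, $e_i$ is carried by a cell of volume $1$. Its vectors $\hat p$ form a basis of $\mathbb Z^4$, so the coefficients $\lambda_p$ are integers. Thus
$$e_i=\sum_{s=1}^m(x^s-y^s)$$
with tight points $x^s\in W$ and $y^s\in L$. Multiplying by $w^*$ gives $m=w_i^*$. Let $\mu$ count the indices $s$ with $x_i^s\ge1$, and let $\nu$ count those with $y_i^s=n_i$. Then
$$n_i\mu\ge\sum_s x_i^s>\sum_s y_i^s\ge n_i\nu,$$
so $\mu-\nu\ge1$.

Take any representation, with quota $q$, and let $h$ be a lightest voter of block $i$. Average over the permutations that preserve the blocks and fix $h$. In the resulting representation the blocks have weights $w_1,w_2,w_3$, except that $h$ has its original weight $w_i-\delta$, where $\delta\ge0$. (If $n_i=1$, take $\delta=0$.)

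Realize each $x^s$ by a coalition containing $h$ if possible, and each $y^s$ by a coalition avoiding $h$ if possible. Then
$$w\cdot x^s\ge q+\delta\,\mathbf 1_{\{x_i^s\ge1\}},\qquad w\cdot y^s\le q-1+\delta\,\mathbf 1_{\{y_i^s=n_i\}}.$$
Subtracting and summing gives $w_i\ge m+\delta(\mu-\nu)\ge w_i^*+\delta$. ∎

## 4. The structure of the fractional case

In this section $w^*$ is not integral. We construct lattice coordinates in which the game becomes a majority vote among three signs.

Take a cell of least volume $k\ge2$ carrying $(1,1,1)$. Passing to the dual game applies $x\mapsto(n_1,n_2,n_3)-x$ and interchanges winning and losing. This leaves $D$ and $P$ unchanged, and preserves decisiveness. So we may assume that $p_0$ loses and $p_1,p_2,p_3$ win, with the labelling of Section 3. Put $d_i=p_i-p_0$, so that $w^*\cdot d_i=1$.

Let $r_1,r_2,r_3$ be the basis dual to $d_1,d_2,d_3$. Each $r_i$ is normal to a tight triangle containing $p_0$, so it is not mixed, by Lemma 1. Also $r_i\cdot(1,1,1)\ge0$, because the cell carries $(1,1,1)$. Hence $r_i\ge0$, and for every $u\in\mathbb R^3$,
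$$u\cdot d_i\ge0\ \text{ for }i=1,2,3\quad\Longrightarrow\quad u\ge0.\tag{2}$$

Put $f_i=z_i-p_0$ for $i=1,2,3$, and write
$$\langle s_1,s_2,s_3\rangle=p_0+s_1f_1+s_2f_2+s_3f_3.$$
Define integers $a,b,\alpha,\beta$ by
$$jj'=1+kb,\qquad(k-j)(k-j')=1+ka,\qquad\alpha=j-b,\qquad\beta=j'-b.$$
Then $a=k-j-j'+b$. From (1) we get
$$d_3=f_1+f_2,\qquad d_2=f_3+j'f_1-bd_3,\qquad d_2-d_1=kf_1-jd_3.$$
Consequently
$$
\begin{gathered}
p_1=\langle-a,\alpha,1\rangle,\qquad p_2=\langle\beta,-b,1\rangle,\qquad p_3=\langle1,1,0\rangle,\\
a,b\ge0,\qquad\alpha,\beta\ge1,\qquad\alpha\beta-ab=1.
\end{gathered}\tag{3}
$$
The determinant of these three coordinate vectors is $a+b+\alpha+\beta=k$. Hence $f_1,f_2,f_3$ is a basis of $\mathbb Z^3$.

Let $v_1,v_2,v_3\in\mathbb Z^3$ be the dual basis, and write
$$[c_1,c_2,c_3]=c_1v_1+c_2v_2+c_3v_3.$$
Thus $[c]\cdot(\langle s\rangle-p_0)=c\cdot s$. Vector inequalities and the word "mixed" continue to refer to the original coordinates. We have $w^*=[\theta]$, where $\theta=(j/k,\,1-j/k,\,1-1/k)$. In particular,
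$$0<\theta_i<1,\qquad\theta_i+\theta_l\ge1\quad(i\ne l).\tag{4}$$

By (4), the points $z_1,z_2,z_3$ have weights strictly between $q^*-1$ and $q^*$, so none lies in $B$. By Lemma 3, each violates the bounds of exactly one coordinate, and these three coordinates are distinct. Renumber the blocks so that $z_i$ violates the bounds of coordinate $i$. Choose $\phi_i(x)=x_i$ or $\phi_i(x)=n_i-x_i$ so that
$$\phi_i(z_i)<0,\qquad0\le\phi_i(z_l)\le n_i\quad(l\ne i).\tag{5}$$
The set $B$ consists of the lattice points satisfying $0\le\phi_i\le n_i$ for all $i$. Let $\varepsilon_i=\pm1$ be the coefficient of $x_i$ in $\phi_i$. Let
$$F_{il}=\phi_i(z_l)-\phi_i(p_0)\in\mathbb Z$$
be the increment of $\phi_i$ along $f_l$.

**Lemma 6.**

(a) $F_{ii}<0$, and $0<F_{il}\le n_i$ for $i\ne l$.

(b) The signs $\varepsilon_i$ have a common value $\varepsilon$, and $w_l^*F_{ll}+w_i^*F_{il}<0$ for $i\ne l$.

(c) All entries of $v_1,v_2,v_3$ are positive.

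(d) If an integer vector $[c_1,c_2,c_3]$ is mixed, then $\max_l c_l\ge2$ and $\min_l c_l\le-2$.

*Proof.* (a) The inequalities $F_{ii}<0$ and $F_{il}\le n_i$ follow from (5) and $\phi_i(p_0)\ge0$. For the rest we use (3) and the fact that $\phi_i(p)>\phi_i(z_i)$ for every $p\in B$.

Taking $p=p_3$ and $i=1,2$ gives $F_{12},F_{21}>0$. Taking $(i,p)=(1,p_2)$ and $(i,p)=(2,p_1)$ gives
$$F_{13}>(\beta-1)|F_{11}|+bF_{12}\ge0,\qquad F_{23}>aF_{21}+(\alpha-1)|F_{22}|\ge0.$$
Taking $i=3$ and $p=p_1,p_2$ shows that $X=\alpha F_{32}-aF_{31}$ and $Y=\beta F_{31}-bF_{32}$ are positive. Since $\alpha\beta-ab=1$, we obtain $F_{31}=bX+\alpha Y>0$ and $F_{32}=\beta X+aY>0$.

(b) We have $\theta_l=\sum_i\varepsilon_iw_i^*F_{il}$. If some $\varepsilon_l$ differed from the other two signs, the three summands would have the same sign. Each has absolute value at least $1$, contradicting (4). So the signs agree, and $\sum_iw_i^*F_{il}=\varepsilon\theta_l<1$. Removing one off-diagonal term, which is at least $1$, gives the inequality.

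(c) By (b), $F_{ii}F_{ll}>F_{il}F_{li}$ for $i\ne l$. So the diagonal cofactors of $F$ are positive. The other cofactors have the form $F_{ih}F_{hl}-F_{il}F_{hh}$ with $\{i,l,h\}=\{1,2,3\}$, and are positive by (a). The vectors $v_l$ are the rows of $(\varepsilon F)^{-1}$, so all their entries are nonzero and have one sign. This sign is positive because $w^*=\sum\theta_lv_l$.

(d) Put $u=[c]$, so that $\varepsilon c_l=\sum_iu_iF_{il}$. We use only (a) and (b), which are symmetric in the indices. After negating $u$ if necessary, we may therefore assume that $u_3\le-1$, that $u_1\ge1$, and that $u_1/w_1^*\ge u_2/w_2^*\ge0$. By (a), $\varepsilon c_3\ge2$. By (b),
$$u_1F_{11}+u_2F_{21}\le\frac{u_1}{w_1^*}\,(w_1^*F_{11}+w_2^*F_{21})<0.$$
The left side is an integer and $u_3F_{31}\le-1$. Hence $\varepsilon c_1\le-2$. ∎

**Lemma 7.** Let $\langle s\rangle\in B$. If it loses, then no $s_i$ is positive. If it wins, then at least two of the $s_i$ are positive.

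*Proof.* If $s_i$ were the only positive coordinate, Lemma 6(a) would give $\phi_i\langle s\rangle\le\phi_i(z_i)<0$. If no coordinate is positive, the point loses, by (4). It remains to exclude a losing point with at least two positive coordinates. We use only (4), (5) and Lemma 6(a), so by symmetry we may suppose that $\langle s\rangle\in L$ and $s_1,s_2\ge1$.

Let $Z$ be the set of $t\in\mathbb Z^3$ satisfying
$$1\le t_1\le s_1,\quad1\le t_2\le s_2,\quad t_3\ge s_3,\quad\theta\cdot t<1,\quad\phi_1\langle t\rangle\ge0,\quad\phi_2\langle t\rangle\ge0.$$
It contains $s$. Every $t\in Z$ has $t_3<0$, by (4), so $Z$ is finite. Choose $t\in Z$ maximizing $t_3-t_1-t_2$. Increasing $t_3$ by one can violate only the condition on $\theta\cdot t$. Therefore
$$0<1-\theta_3\le\theta\cdot t<1.$$
So $\langle t\rangle$ has weight strictly between $q^*-1$ and $q^*$. We obtain a contradiction by showing that it lies in $B$.

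By Lemma 6(a),
$$0\le\phi_3(p_0)\le\phi_3\langle t\rangle\le\phi_3\langle s\rangle\le n_3.$$
If $t_2=1$, then $\phi_1\langle t\rangle\le\phi_1(z_2)\le n_1$. If $t_2\ge2$, decreasing $t_2$ by one can violate only the condition $\phi_1\ge0$, so $\phi_1\langle t\rangle<F_{12}\le n_1$. In the same way $\phi_2\langle t\rangle\le n_2$. Thus $\langle t\rangle\in B$. ∎

**Lemma 8.** There is an index $h$ such that $s_h\ge0$ for all $\langle s\rangle\in W$.

*Proof.* Suppose a winning point has $s_h\le-1$, and let $i,l$ be the other two indices. Then $s_i,s_l\ge1$ by Lemma 7. By Lemma 6, the function $\psi=w_i^*\phi_i+w_l^*\phi_l$ decreases along $f_i$ and $f_l$ and increases along $f_h$. Using (5), we get
$$0\le\psi\langle s\rangle\le\psi(p_0+f_i+f_l-f_h)<w_i^*(F_{il}-F_{ih})+w_l^*(F_{li}-F_{lh}).$$
The right-hand sides for $h=1,2,3$ sum to zero, so this cannot happen for all three indices. ∎

We may assume that $h=3$. Indeed, if $h=1$, then (3) forces $a=0$ and $\alpha=\beta=1$. Hence
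$$p_1=\langle0,1,1\rangle,\qquad p_2=\langle1,-b,1\rangle,\qquad p_3=\langle1,1,0\rangle.$$
Interchanging the indices $1$ and $3$ everywhere then preserves (3). Statements (2), (4), (5) and Lemmas 6 and 7 are symmetric in the indices, and we make no further use of (1). The case $h=2$ is analogous. Together with Lemma 7, this gives
$$s_3\ge0\ \text{ for all }\langle s\rangle\in W,\qquad v_3\cdot d\ge0\ \text{ for all }d\in D.\tag{6}$$

We need one more inequality:
$$\langle s\rangle\in W,\ \ s_1\le0\quad\Longrightarrow\quad s_3v_2\ge(s_2-1)v_3.\tag{7}$$
To prove it, note that $\phi_2\langle s\rangle>\phi_2(z_2)$ gives $s_3F_{23}>(s_2-1)|F_{22}|$. Also, the identity $\sum_lF_{2l}v_l=\varepsilon e_2$ and Lemma 6(c) give
$$|F_{22}|v_2=F_{23}v_3+F_{21}v_1-\varepsilon e_2\ge F_{23}v_3.$$
Since $s_3\ge0$, these two inequalities imply (7).

## 5. The least integer point

**Proposition 9.** The set $I=P\cap\mathbb Z^3$ has a least element.

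*Proof.* This is clear if $w^*$ is integral, so we work in the setting of Section 4. The set $I$ is nonempty, and each of its elements lies above a minimal element. It suffices to show that any two minimal elements are comparable.

Call an integer vector $[c_1,c_2,c_3]$ *standard* if $c_1,c_2\in\{0,1\}$. By Lemma 6(d), any two standard vectors are comparable. We show that at most one minimal element is nonstandard, and that such an element is comparable with every standard vector.

Let $w=[c_1,c_2,c_3]$ be minimal in $I$. Interchanging the indices $1$ and $2$ preserves the setting, and exchanges $(a,\alpha)$ with $(b,\beta)$. So assume $c_1\ge c_2$. Since $c_1+c_2=w\cdot d_3\ge1$, we have $c_1\ge1$.

**Case 1: $c_2\le0$ or $c_1=c_2$.** We first find $\mu>0$ and $\nu\ge0$ with $\mu+\nu\le1$ such that
$$\tilde w=\mu w+\nu w^*=[1,\tau,\kappa],\qquad\tau\in\{0,1\},\quad\kappa\in\mathbb R.$$
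If $c_1=c_2$, take $\mu=1/c_1$ and $\nu=0$. If $c_2\le0$, take
$$\mu=\frac{\theta_2}{c_1\theta_2-c_2\theta_1},\qquad\nu=\frac{-c_2}{c_1\theta_2-c_2\theta_1}.$$
Then $\tau=0$, and $1=\tilde w\cdot d_3=\mu(c_1+c_2)+\nu\ge\mu+\nu$.

Put $w'=[1,\tau,\lceil\kappa\rceil]$. By (6), $w'\cdot d\ge\tilde w\cdot d>0$ for every $d\in D$. Since $w'$ is integral, $w'\in I$. By (3), $v_3\cdot d_i\in\{0,1\}$, so
$$w'\cdot d_i=\lceil\tilde w\cdot d_i\rceil=\lceil\mu\,w\cdot d_i+\nu\rceil\le w\cdot d_i\qquad(i=1,2,3).$$
Now (2) gives $w'\le w$. Hence $w=w'$ is standard.

**Case 2: $c_1>c_2\ge1$.** Let $K$ be the least integer such that $s_1+Ks_3\ge1$ for all $\langle s\rangle\in W$. Such integers exist by (6) and Lemma 7, and the point $p_1$ shows that $K\ge a+1$. By Lemma 7,
$$g=[1,0,K]\in I.$$
Since $w$ is minimal and $w\ne g$, we have $w\not\ge g$.

*Step 1: $K=1$.* Suppose $K\ge2$. Some winning point $\langle s\rangle$ satisfies $s_1\le-(K-1)s_3\le0$, and hence $s_3\ge1$ by Lemma 7. From $c\cdot s\ge1$ we get
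$$c_2s_2+c_3s_3\ge1+c_1(K-1)s_3.$$
By (7),
$$
\begin{aligned}
s_3(c_2v_2+c_3v_3)&\ge(c_2s_2+c_3s_3-c_2)\,v_3\\
&\ge\bigl(c_1(K-1)s_3+1-c_2\bigr)v_3\\
&\ge s_3\bigl(c_1(K-1)+1-c_2\bigr)v_3\ \ge\ s_3Kv_3.
\end{aligned}
$$
The last step uses $(c_1-1)(K-1)\ge c_2$. Thus $w\ge g$, a contradiction.

*Step 2: identification of $w$.* As $K=1$, we have $a=0$, $\alpha=\beta=1$ and $g=[1,0,1]$. The products of $g$ with $d_1,d_2,d_3$ are $1,2,1$. Since $w\not\ge g$, statement (2) forces $w\cdot d_2=1$, that is,
$$c_1+c_3=1+bc_2.$$
For the same reason, Lemma 6(c) forces $c_3\le0$. Put
$$\ell=c_2+c_3-1=w\cdot d_1-1\ge0.$$
Then $bc_2=c_1+c_3-1>\ell$, so $b\ge1$.

The vector $\rho=[b+1,1,-1]$ has products $0,0,b+2$ with $d_1,d_2,d_3$. So $\rho\ge0$ by (2). Direct substitution gives
$$w-g=(1-c_3)\rho+[b\ell-1,\ \ell,\ 0].$$
If $\ell\ge1$, this is nonnegative, which is impossible. Hence $\ell=0$ and $w=v_3+c_2\rho$.

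Comparing products with the $d_i$ shows that $w^*=v_3+\rho/(b+2)$. Thus $v_3+\rho$ lies on the segment from $w^*$ to $w$. It belongs to $I$ and is at most $w$. By minimality,
$$w=v_3+\rho=[b+1,1,0].$$

*Step 3: comparison with standard vectors.* By Lemma 6(d), $g-w=[-b,-1,1]$ is not mixed. Since $w\not\ge g$, we get $g\ge w$, and so $v_3\ge bv_1+v_2\ge v_1$.

Let $w'=[c_1',c_2',c_3']$ be standard. If $c_3'\le1$, then $w'-w=[c_1'-b-1,\,c_2'-1,\,c_3']$ is not mixed, by Lemma 6(d). If $c_3'\ge2$, then
$$w'\ge2v_3\ge v_1+v_3=g\ge w.$$
In both cases $w$ and $w'$ are comparable.

Finally, a nonstandard minimal element with $c_1>c_2$ requires $a=0<b$ and is uniquely determined. By symmetry, one with $c_1<c_2$ requires $b=0<a$ and is uniquely determined. These conditions exclude each other, so there is at most one nonstandard minimal element. ∎

**Proof of Theorem B.** Suppose the vector $w^*$ of Proposition 2 is not integral. By (3) and Lemma 6(a),
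$$n_i\ge\phi_i(p_i)\ge\phi_i(p_0)+2\ge2\qquad(i=1,2,3),$$
so no block is a singleton. By (4) and Lemma 7, $p_0$ is the only tight losing point, while there are at least three tight winning points. In a decisive game, complementation is a bijection between the tight winning and the tight losing points. So the game is not decisive.

By our choice of blocks, $w^*$ is therefore integral in each case of (c). Whenever it is integral, Proposition 5 shows that it is least among all real representations, and by symmetry it then preserves types. When it is not integral, the blocks are the types, and Proposition 2 gives (a). ∎

**Proof of Theorem A.** With at most two non-null types, apply Theorem B. Otherwise the blocks are the types, and Proposition 9 gives the required representation.

For the bound, take any cell, of volume $k$. It has two independent edge vectors orthogonal to $w^*$. Their cross product is parallel to $w^*$, and has product $\pm k$ with an edge joining a losing vertex to a winning vertex. So it equals $\pm kw^*$. Hence $kw^*\in I$. The $l$-th entry of an edge vector has absolute value at most $n_l$, so $kw_i^*\le2n_1n_2n_3/n_i$. The least element of $I$ satisfies the same bound. ∎

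**Example.** One of the fractional examples in [2, §6] has type sizes $(8,99,10)$, with $q^*=51$ and $w^*=(17,10.5,4.5)$. Here $k=2$ and
$$p_0=(1,1,5),\quad p_1=(3,0,0),\quad p_2=(0,4,2),\quad p_3=(0,1,9).$$
The basis is $f_1=(-2,2,3)$, $f_2=(1,-2,1)$, $f_3=(1,1,-6)$. The integer optimum $(19,12,5)$ reported in [2] is the standard vector $[1,0,1]$.

## 6. Five types: proof of Theorem C

Fix $m\ge4$, and put $M=m(m+1)$, $N=m+3$ and $q=M(M+1)$. Take three *base classes*, each of total weight $q$:

* $m$ voters of weight $(m+1)(M+1)$;
* $m+1$ voters of weight $m(M+1)$;
* $M+1$ voters of weight $M$.

For $1\le i\le m$, add a voter $U$ of weight $q-NM-i$ and a voter $V$ of weight $NM+i$. Call this integer representation, with quota $q$, $R_i$.

*The game does not depend on $i$.* Only coalitions containing exactly one of $U,V$ need checking. A base coalition with counts $(x,y,z)$ has weight
$$\sigma=M(s+z)+s,\qquad\text{where }s=(m+1)x+my.$$
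If $\sigma<q$, then $s<M$. In that case $s+z$ and $s$ are the quotient and remainder of $\sigma$ on division by $M$.

With $U$ added, the outcome depends on $i$ only if $NM+1\le\sigma\le NM+m-1$. This would give $1\le s\le m-1$, which is impossible. With $V$ added, the outcome depends on $i$ only if
$$M(M-N)+M-m\le\sigma\le M(M-N)+M-2.$$
This would give $s\ge M-m>M-N=s+z$, which is also impossible.

*There are five types.* The weights of $U$, $V$ and the three base classes are less than $q$. They decrease in that order, by at least $M$ at each step. Given two voters of different weights, add voters of weight $M$ to the heavier one until the coalition first wins. At most $M$ are needed, so we can avoid the lighter voter. The coalition has weight less than $q+M$, so replacing the heavier voter by the lighter one makes it lose.

*A lower bound for the quota.* Consider any representation of the game, with quota $q'$ and base class totals $S_1,S_2,S_3$. Each base class wins, so $S_l\ge q'$ for $l=1,2,3$. Base coalitions with counts $(m-1,1,1)$ have weight $q-1$ in $R_i$, so they lose. Averaging over them gives
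$$q'-1\ge\frac{m-1}{m}S_1+\frac{S_2}{m+1}+\frac{S_3}{M+1}\ge\frac{q-1}{q}\,q'.\tag{8}$$
Hence $q'\ge q$.

**Part (a).** The coalition $\{U,V\}$ also wins, so every representation has total weight at least $4q'\ge4q$. The $m$ distinct type-preserving representations $R_1,\dots,R_m$ all attain this bound.

**Part (b).** Add a voter $U'$ with the same weight as $U$, and keep the quota $q$. Any two of $U,U',V$ win, for every $i$. So the enlarged game is again independent of $i$. It has five types, and (8) still holds for its representations.

The coalition $\{U',V\}$ wins. So does $U$ together with any base coalition with counts $(0,1,3)$, since such a base coalition has weight $NM+m$ in $R_i$. By averaging, in any representation $U$ has weight at least
$$q'-\frac{S_2}{m+1}-\frac{3S_3}{M+1}.$$
The total weight is therefore at least
$$2q'+S_1+\frac{m}{m+1}S_2+\frac{M-2}{M+1}S_3\ \ge\ 5q-NM-m.$$
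The representation with $i=m$ attains this bound.

Equality forces $q'=S_1=S_2=S_3=q$. It also forces weight $q-NM-m$ for $U$, the same weight for $U'$ by symmetry, and weight $NM+m$ for $V$. Equality then holds in (8), so every base coalition with counts $(m-1,1,1)$ has weight exactly $q-1$. Exchanging one member at a time shows that the weights are constant on each base class.

Thus the minimum sum integer representation is unique. A minimum integer representation would have to coincide with it. But the representation with $i=1$ gives $V$ a smaller weight, so none exists. ∎
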